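\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\bmow}{\mathcal{BMO}_w}
\newcommand{\ca}{\mathcal A}
\newcommand{\ls}{\lesssim}
\newcommand{\com}{\complement}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large A Short Proof of the Weighted Endpoint Theorem for
Commutators of Calder\'on--Zygmund Operators
\footnotetext{{\it Mathematics Subject Classification}.
Primary 42B20; Secondary 42B30, 42B35, 47B47.
\endgraf {\it Key words and phrases}. Commutator, weighted Hardy space,
Muckenhoupt weight, Riesz transform.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
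\maketitle

\vspace{-1.2cm}

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract}\quad
Let $\delta\in(0,1]$, $b\in\BMO(\rn)$ and $w\in A_{1+\delta/n}(\rn)$, with
$w(x)/(1+|x|^n)$ integrable. Liang, Ky and Yang proved that the commutators
of $b$ with all $\delta$-Calder\'on--Zygmund operators map $H^1_w(\rn)$
boundedly into $L^1_w(\rn)$ exactly when $b\in\bmow(\rn)$. In this article,
both implications are derived from one pointwise estimate for the commutator
of an atom. The proof does not use the Riesz transform characterization of
$H^1_w(\rn)$, any endpoint bound for singular integrals, or finite atomic
decompositions.}
\end{minipage}
\end{center}

\section{Introduction}\label{s1}

The commutator of a function $b$ on $\rn$ with a Calder\'on--Zygmund
operator $T$ is
$$[b,T]f:=b\,Tf-T(bf).$$
For $b\in\BMO(\rn)$, Coifman et al.\ \cite{CRW} proved its boundedness on
$L^p(\rn)$, $p\in(1,\infty)$. Harboure et al.\ \cite{HST} showed that the
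corresponding estimate from $H^1(\rn)$ to $L^1(\rn)$ fails in general unless
$b$ is constant. It can be recovered on subspaces of $H^1(\rn)$ that depend
on $b$; see P\'erez \cite{Pe} and Ky \cite{Ky13}.

With Muckenhoupt weights, the $L^p$ estimate remains true; see \'Alvarez et
al.\ \cite{ABKP}. At the endpoint, Liang, Ky and Yang \cite{LKY} found that
suitable weights admit non-constant symbols, and they determined all of them.
For later developments, see \cite{HK,GWWY}. The aim of this article is to
give a simpler proof of the main theorem of \cite{LKY}. We begin with the
definitions needed to state it. All function spaces are over $\rn$, and
functions may be complex-valued.

For an open ball $B$, let $x_B$ be its center, $B^\com:=\rn\setminus B$ and
$g_B:=|B|^{-1}\int_Bg$. For a weight $w$, let $w(B):=\int_Bw$ and
$L^q_w:=L^q(w\,dx)$. When $q\in(1,\infty)$, we write $w\in A_q$ if
\begin{equation}\label{e-ap}
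[w]_{A_q}:=\sup_B\left(\frac1{|B|}\int_Bw\right)
\left(\frac1{|B|}\int_Bw^{-1/(q-1)}\right)^{q-1}<\infty.
\end{equation}
Fix a Schwartz function $\phi$ with $\int\phi\ne0$ and let
$\phi_t:=t^{-n}\phi(\cdot/t)$. The {\it weighted Hardy space} $H^1_w$
consists of the tempered distributions $f$ with
$$\|f\|_{H^1_w}:=\Big\|\sup_{t>0}|f*\phi_t|\Big\|_{L^1_w}<\infty.$$
Another choice of $\phi$, or the grand maximal function, gives an equivalent
norm; see \cite{GC,ST}. As usual, $\BMO$ consists of the locally integrable
$b$ with $\|b\|_{\BMO}:=\sup_B|B|^{-1}\int_B|b-b_B|<\infty$.

\begin{definition}[\cite{LKY}]
Let $w$ be a Muckenhoupt weight such that
\begin{equation}\label{e-int}
\int_\rn\frac{w(x)}{1+|x|^n}\,dx<\infty.
\end{equation}
The space $\bmow$ consists of the locally integrable $b$ with
$$\|b\|_{\bmow}:=\sup_B\frac{W(B)}{w(B)}\int_B|b-b_B|<\infty,
\quad\text{where}\quad W(B):=\int_{B^\com}\frac{w(x)}{|x-x_B|^n}\,dx.$$
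\end{definition}

Let $\delta\in(0,1]$. A {\it $\delta$-Calder\'on--Zygmund operator} is a
bounded linear operator $T$ on $L^2$ with a kernel $K$ satisfying
$|K(x,y)|\le C|x-y|^{-n}$ for $x\ne y$ and
\begin{equation}\label{e-ker}
|K(x,y)-K(x,z)|+|K(y,x)-K(z,x)|\le C\frac{|y-z|^\delta}{|x-y|^{n+\delta}}
\quad\text{for }|x-y|>2|y-z|.
\end{equation}
Having kernel $K$ means that $Tf(x)=\int K(x,y)f(y)\,dy$ for compactly
supported $f\in L^2$ and almost every $x$ outside the support of $f$.

If $b\in\BMO$, then $b\in L^2_{\rm loc}$, so $[b,T]f$ is a well-defined,
locally integrable function whenever $f$ is bounded with compact support.
Those $f$ which also have integral zero form a space $L^\infty_0$, which is
dense in $H^1_w$ for the weights considered below. We call $[b,T]$
{\it bounded from $H^1_w$ to $L^1_w$} if
\begin{equation}\label{e-bdd}
\|[b,T]f\|_{L^1_w}\le C\|f\|_{H^1_w}
\end{equation}
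for all $f\in L^\infty_0$. It then has a unique bounded extension to $H^1_w$.
Starting instead from smooth, compactly supported functions gives the same
theorem; see Remark \ref{r-end}(i).

\begin{theorem}[{\cite[Theorem 1.3]{LKY}}]\label{t-main}
Suppose that $\delta\in(0,1]$, that $w\in A_{1+\delta/n}$ satisfies
\eqref{e-int} and that $b\in\BMO$. Then each of the following conditions
implies the other:
\begin{enumerate}
\item[\rm(i)] $[b,T]$ is bounded from $H^1_w$ to $L^1_w$ whenever $T$ is a
$\delta$-Calder\'on--Zygmund operator;
\item[\rm(ii)] $b\in\bmow$.
\end{enumerate}
To obtain {\rm(ii)}, it is enough to assume {\rm(i)} for the Riesz transforms
$R_1,\dots,R_n$.
\end{theorem}

The idea of the proof is that, for an atom $a$ on a ball $B$, the function
$[b,T]a$ equals
\begin{equation}\label{e-lead}
-\chi_{B^\com}K(\cdot,x_B)\int_Bba
\end{equation}
up to an error whose $L^1_w$ norm is controlled by $\|b\|_{\BMO}$. The size
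of \eqref{e-lead} is what $\|b\|_{\bmow}$ measures, so both implications
follow.

\begin{remark}
(i) The proof in \cite{LKY} goes through the $H^1_w$ norm of $(b-b_B)a$,
which is estimated from above and from below. That norm is linked to the
commutator by the boundedness of $T$ from $H^1_w$ to $L^1_w$ in one
direction, and by Wheeden's Riesz transform characterization of $H^1_w$
\cite{Wh} in the other. The term $(b-b_B)Ta$ is estimated separately, by
summing over annuli. Analogues of these three facts are also the hypotheses
of the recent general results in \cite{BDK}. None of these steps occurs
below, and no commutator theorem is quoted. In place of the extension theorem
of Bownik et al.\ \cite{BLYZ}, which rests on finite atomic decompositions,
we use the classical duality theorem for $H^1_w$.

(ii) The devices combined here have earlier sources. Isolating the term
\eqref{e-lead} is the idea of \cite{HST} in the unweighted case. Multiplying
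a weight by $e^{\pm\varepsilon b}$ comes from the conjugation method of
\cite{CRW,ABKP}; see also \cite{BMMST}. Here it yields one inequality, Lemma
\ref{l-weight}, which controls the whole error, both near $B$ and far from it.
Passing from atoms to the Hardy space through the transposed operator is a
standard argument; compare \cite{MSV}. The test function used for
\eqref{e-osc} is the one in \cite{LKY}.
\end{remark}

As for notation, $X\ls Y$ stands for $X\le CY$, where $C$ may depend on $n$,
$\delta$, $w$, $\phi$ and $T$, but not on the balls or the other functions
involved. We write $q':=q/(q-1)$, and $\lambda B$ is the ball concentric with
$B$ whose radius is $\lambda$ times as large. Finally, $M$ is the uncentered
Hardy--Littlewood maximal operator over balls.

\section{Proof of Theorem \ref{t-main}}\label{s2}

Throughout this section, $p:=1+\delta/n\in(1,2]$ and $w\in A_p$; in
particular, $w\in A_2$. For a ball $B$, let
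$$\ca(B):=\left\{a\text{ measurable}:\ |a|\le\chi_B,\ \int a=0\right\}.$$
For every locally integrable $g$,
\begin{equation}\label{e-osc}
\frac12\int_B|g-g_B|\le\sup_{a\in\ca(B)}\left|\int ga\right|\le\int_B|g-g_B|.
\end{equation}
Indeed, $\int ga=\int(g-g_B)a$, which gives the upper bound. For the lower
bound, take $a:=\frac12(\theta-\theta_B)\chi_B$, where $|\theta|\le1$ and
$\theta\,(g-g_B)=|g-g_B|$.

We quote the following classical results.

\begin{enumerate}
\item[(A)] {\it The John--Nirenberg inequality} \cite{JN}. There is a
constant $c=c(n)>0$ such that $\int_Be^{c|b-b_B|}\ls|B|$ for all balls $B$
whenever $\|b\|_{\BMO}\le1$.

\item[(B)] {\it The reverse H\"older inequality} \cite[Chapter 7]{Gr}. For
each Muckenhoupt weight $u$, there are $s>1$ and $C>0$ such that
$(|B|^{-1}\int_Bu^s)^{1/s}\le Cu(B)/|B|$ for all balls $B$.

\item[(C)] {\it Weighted bounds for $M$ and $T$} \cite[Chapter 7]{Gr}. If
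$v\in A_p$, then $M$ is bounded on $L^p_v$, with norm controlled by $n$, $p$
and an upper bound for $[v]_{A_p}$. Also, since $w\in A_2$, each
$\delta$-Calder\'on--Zygmund operator satisfies
$\|Tf\|_{L^2_w}\ls\|f\|_{L^2_w}$ for $f\in L^2\cap L^2_w$.

\item[(D)] {\it Atoms and duality} \cite{MW,GC}. Since $w\in A_{1+1/n}$, we
have $\|a\|_{H^1_w}\ls w(B)$ for $a\in\ca(B)$, the space $L^\infty_0$ is
dense in $H^1_w$, and
$$\left|\int fg\right|\ls\|f\|_{H^1_w}\,\sup_B\frac1{w(B)}\int_B|g-g_B|
\qquad(f\in L^\infty_0,\ g\in L^1_{\rm loc}).$$
For this formulation, see \cite[Theorems 3.1 and 3.2, Lemma 3.1]{Ky14} with
$\varphi(x,t)=w(x)t$.
\end{enumerate}

\begin{lemma}\label{l-weight}
If $\|b\|_{\BMO}\le1$, then, for every ball $B$,
$$\int_\rn\big(1+|b-b_B|^2\big)(M\chi_B)^p\,w\ls w(B).$$
\end{lemma}

\begin{proof}
By treating real and imaginary parts separately, we may assume that $b$ is
real. Choose $s>1$ so that (B) holds for both $w$ and
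$\sigma:=w^{-1/(p-1)}\in A_{p'}$, and let $\eta:=c/s'$. The H\"older
inequality with exponents $s'$ and $s$, together with (A) and (B), gives
\begin{equation}\label{e-exp}
\int_Qe^{\eta|b-b_Q|}\,u\ls u(Q)
\qquad\text{for }u\in\{w,\sigma\}\text{ and all balls }Q.
\end{equation}
Let $\varepsilon:=(p-1)\eta\le\eta$ and $v_\pm:=e^{\pm\varepsilon(b-b_B)}w$.
For each ball $Q$, the weight $v_\pm$ is a constant multiple of
$e^{\pm\varepsilon(b-b_Q)}w$, and raising the latter to the power $-1/(p-1)$
gives $e^{\mp\eta(b-b_Q)}\sigma$. Constant factors cancel in \eqref{e-ap},
so \eqref{e-exp} shows that $[v_\pm]_{A_p}\ls1$. With $Q=B$, it also shows
that $v_\pm(B)\ls w(B)$. Since $1+t^2\ls e^{\varepsilon t}+e^{-\varepsilon t}$
for real $t$, we conclude from (C) that
\[
\int_\rn\big(1+|b-b_B|^2\big)(M\chi_B)^p\,w
\ls\sum_\pm\int_\rn(M\chi_B)^p\,v_\pm\ls\sum_\pm v_\pm(B)\ls w(B).\qedhere
\]
\end{proof}

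\begin{lemma}\label{l-main}
Let $b\in\BMO$ and let $T$ be a $\delta$-Calder\'on--Zygmund operator with
kernel $K$. For every ball $B$ and $a\in\ca(B)$, the function
$$E:=[b,T]a+\chi_{B^\com}K(\cdot,x_B)\int ba$$
satisfies $\|E\|_{L^1_w}\ls\|b\|_{\BMO}\,w(B)$.
\end{lemma}

\begin{proof}
The function $E$ is linear in $b$ and vanishes when $b$ is constant. We may
therefore assume that $b_B=0$ and $\|b\|_{\BMO}=1$, so that
$\int_B|b|\le|B|$. We claim that, almost everywhere,
\begin{equation}\label{e-point}
|E|\ls\big(1+|b|^2\big)(M\chi_B)^p+|Ta|^2+|T(ba)|^2.
\end{equation}
Note that $M\chi_B(x)\ge r^n/(r+|x-x_B|)^n$, where $r$ is the radius of $B$.

On $2B$, the size condition on $K$ gives $|E|\ls|b||Ta|+|T(ba)|+1$. This
implies \eqref{e-point}, because $2XY\le X^2+Y^2$ and $M\chi_B\ge3^{-n}$
there. Outside $2B$, the kernel representation and $\int a=0$ give
$$E(x)=\int_B[K(x,y)-K(x,x_B)]\,[b(x)-b(y)]\,a(y)\,dy.$$
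By \eqref{e-ker}, we obtain $|E(x)|\ls(1+|b(x)|)(r/|x-x_B|)^{n+\delta}$.
This again implies \eqref{e-point}, because $n+\delta=np$.

Now integrate \eqref{e-point} against $w$. By (C), the last two terms
contribute at most a constant times $\int_B(1+|b|^2)w$. Since $M\chi_B=1$ on
$B$, Lemma \ref{l-weight} yields
\[
\|E\|_{L^1_w}\ls\int_\rn\big(1+|b|^2\big)(M\chi_B)^p\,w\ls w(B).\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t-main}]
Assume first (ii), and let $N:=\|b\|_{\BMO}+\|b\|_{\bmow}$. By Lemma
\ref{l-main}, the size condition on $K$ and \eqref{e-osc}, for all balls $B$
and $a\in\ca(B)$,
\begin{equation}\label{e-atom}
\|[b,T]a\|_{L^1_w}\ls\|b\|_{\BMO}\,w(B)+W(B)\int_B|b-b_B|\le Nw(B).
\end{equation}
Let $h$ be a bounded, compactly supported function with $|h|\le w$, and let
$g:=T^t(bh)-b\,T^th$, where $T^t$ is the transpose of $T$ on $L^2$. Since
$b\in L^2_{\rm loc}$, the function $g$ is locally integrable and
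$$\int h\,[b,T]f=\int fg\qquad\text{for all }f\in L^\infty_0.$$
Taking $f\in\ca(B)$ and using \eqref{e-osc} and \eqref{e-atom}, we find that
$\int_B|g-g_B|\ls Nw(B)$ for every ball $B$. Hence, by (D),
$$\left|\int h\,[b,T]f\right|\ls N\|f\|_{H^1_w}
\qquad\text{for all }f\in L^\infty_0.$$
By monotone convergence, the supremum of the left-hand side over all such $h$
is $\|[b,T]f\|_{L^1_w}$. This proves (i).

Conversely, assume (i) for the Riesz transforms, which are
$\delta$-Calder\'on--Zygmund operators. Their kernels
$K_j(x,y)=c_n(x_j-y_j)/|x-y|^{n+1}$ satisfy
$\sum_j|K_j(x,y)|\ge c_n|x-y|^{-n}$. Thus, for $a\in\ca(B)$, Lemma
\ref{l-main} and the bound $\|a\|_{H^1_w}\ls w(B)$ give
\begin{align*}
W(B)\left|\int ba\right|
&\ls\sum_{j=1}^n\left\|\chi_{B^\com}K_j(\cdot,x_B)\int ba\right\|_{L^1_w}\\
&\ls\bigg(\|b\|_{\BMO}+\sum_{j=1}^n\|[b,R_j]\|_{H^1_w\to L^1_w}\bigg)w(B).
\end{align*}
Taking the supremum over $a$ and using \eqref{e-osc}, we obtain (ii).
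\end{proof}

The following complements are not needed for the proof above.

\begin{remark}\label{r-end}
(i) {\it The initial domain of the commutator.} The supremum in
\eqref{e-osc} does not change if $a$ is required to be smooth: contract $a$
slightly towards $x_B$, mollify, and use dominated convergence. So condition
(ii) of the theorem already follows from \eqref{e-bdd} for smooth
$f\in L^\infty_0$.

In the other direction, \eqref{e-bdd} on $L^\infty_0$ implies \eqref{e-bdd}
for every bounded $f$ with compact support. To see this, let
$u_R:=\chi_{B(0,R)}/|B(0,R)|$ and $R\to\infty$. Since
$\sup_t|u_R*\phi_t(x)|\ls(R+|x|)^{-n}$, condition \eqref{e-int} gives
$\|u_R\|_{H^1_w}\to0$. Since $b_{B(0,R)}=O(\log R)$, (A) shows that $u_R$ and
$bu_R$ tend to $0$ in $L^2$, so $[b,T]u_R\to0$ almost everywhere along a
sequence. It remains to apply \eqref{e-bdd} to $f-(\int f)u_R$ and use the
Fatou lemma.

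(ii) {\it The operator norm.} We have $M\chi_{2B\setminus B}\ge1/2$ on $B$,
so (C) gives $w(B)\ls w(2B\setminus B)\ls|B|\,W(B)$. Hence
$\|b\|_{\BMO}\ls\|b\|_{\bmow}$, as observed in \cite{LKY}, and the proof
above recovers the estimate $\|[b,T]\|_{H^1_w\to L^1_w}\ls\|b\|_{\bmow}$
obtained there.

(iii) {\it One Riesz transform suffices.} Fix $j$ and a ball $B$ of radius
$r$. For $k\ge0$, let $B_k$ be the ball with center $x_B+3\cdot2^{k-1}re_j$
and radius $2^{k-1}r$, where $e_j$ is the $j$-th coordinate vector. Then
$B_k\subset2^{k+1}B\setminus2^kB\subset7B_k$ and
$|K_j(\cdot,x_B)|\gtrsim(2^kr)^{-n}$ on $B_k$. As $w$ is doubling,
$$W(B)\ls\sum_{k=0}^\infty(2^kr)^{-n}w(B_k)
\ls\int_{B^\com}|K_j(x,x_B)|\,w(x)\,dx.$$
The last step of the proof therefore works with this single $j$. Thus, if
$b\in\BMO$ and one $[b,R_j]$ is bounded from $H^1_w$ to $L^1_w$, then
$b\in\bmow$.
\end{remark}

\end{document}
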